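\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}

\begin{document}

\title[A Short Proof of the Weighted Kato-Ponce Inequality]
{A Short Proof of the Kato-Ponce Inequality with Polynomial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Oh and Wu on the
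fractional Leibniz rule for $J^s=(1-\De)^{s/2}$ with weights $\lan{x}^a$. It
covers all exponents $1\le p_1,p_2\le\infty$, all $a\ge0$ and the optimal range
of $s$. On band-limited functions $J^s$ is a sum of translations, so the error
in the Leibniz rule is a sum of products of first differences. This identity
handles every pair of frequencies by one estimate, and it replaces the
paraproduct and commutator arguments of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fractional Leibniz rule bounds a fractional derivative of a product by the
derivatives of the factors. Such rules entered the study of nonlinear equations
through the work of Kato and Ponce \cite{KP}, Christ and Weinstein \cite{CW},
and Kenig, Ponce and Vega \cite{KPV}. For $J^s=(1-\De)^{s/2}$ the basic example
is
\begin{equation}\label{eq:kp}
\n{J^s(fg)}{L^p}\lesssim \n{J^sf}{L^{p_1}}\n{g}{L^{p_2}}
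+\n{f}{L^{p_1}}\n{J^sg}{L^{p_2}},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
The optimal range of $s$ for $p<1$ was found by Muscalu and Schlag \cite{MS}
and by Grafakos and Oh \cite{GO}. The endpoints are out of reach of the
Coifman-Meyer theorem. Bourgain and Li \cite{BL} settled the case
$p_1=p_2=\infty$, and Oh and Wu \cite{OW1} adapted their method to the case
where $p_1$ or $p_2$ equals $1$. Benea and Zhai \cite{BZ} later extended that
method to flag Leibniz rules.

For a weight $w$, write $\n{f}{L^p_w}=(\int|f|^pw)^{1/p}$ if $p<\infty$, and
$L^\infty_w=L^\infty$. Versions of \eqref{eq:kp} with Muckenhoupt weights are
proved in \cite{NT}; see also \cite{DG} for several factors. Oh and Wu found
that the weights $\lan{x}^a=(1+|x|^2)^{a/2}$ need no Muckenhoupt condition and
do not affect the range of $s$. Their main theorem, which we reprove, is the
following. Here $\nn=\{0,1,2,\dots\}$.

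\begin{thm}[{\cite[Theorem 1.1]{OW2}}]\label{main}
Suppose that $\frac12\le p\le\infty$, $1\le p_1,p_2\le\infty$,
$a,a_1,a_2\ge0$, and
\begin{equation}\label{eq:cond}
\frac1p=\frac1{p_1}+\frac1{p_2},\qquad
\frac ap=\frac{a_1}{p_1}+\frac{a_2}{p_2}.
\end{equation}
If $s>\max\{0,n(\frac1p-1)\}$ or $s\in2\nn$, then for all
$f,g\in\cs(\rr^n)$,
\begin{equation}\label{eq:main}
\n{J^s(fg)}{L^p_{\lan{x}^a}}\lesssim
\n{J^sf}{L^{p_1}_{\lan{x}^{a_1}}}\n{g}{L^{p_2}_{\lan{x}^{a_2}}}
+\n{f}{L^{p_1}_{\lan{x}^{a_1}}}\n{J^sg}{L^{p_2}_{\lan{x}^{a_2}}}.
\end{equation}
For every other real $s$, the inequality \eqref{eq:main} is false.
\end{thm}

The proof in \cite{OW2} splits $fg$ into four paraproduct terms. The high-high
term needs an exponential decay estimate, which rests on an analytic
continuation formula for Bessel kernels from \cite{GO}. Each low-high term is
split again into three. One of these is a commutator, which needs Taylor's
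formula for the symbol, a separate bilinear lemma and an interpolated gradient
bound.

We use one identity instead. On functions with frequencies $|\xi|\le R$, the
operator $J^s$ equals $\sum_{m\in\zz^n}c_m\tau_{m/R}$, where $\tau_h$ is
translation by $h$ and $\sum c_m=1$. If $u$, $v$ and $uv$ are such functions,
then multiplying out the right side gives
\begin{equation}\label{eq:id}
J^s(uv)-uJ^sv-vJ^su+uv=\sum_{m\in\zz^n}c_m\,(\tau_{m/R}u-u)(\tau_{m/R}v-v).
\end{equation}
This formula has three useful features.
\begin{itemize}
\item It is a sum of products. H\"older's inequality therefore applies term by
term, also when $p<1$ and at the endpoints.
\item The factor of lower frequency appears as a difference, which is small.
This gain makes the dyadic pieces summable, whether or not the two frequencies
are comparable.
\item The coefficients are $O(R^s|m|^{-n-s})$, which accounts for the range of
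$s$. They decay rapidly for $|m|>R$, which absorbs the weights.
\end{itemize}

Several ingredients are borrowed. Formula \eqref{eq:id} is a discrete
counterpart of the classical identity for $D^s=(-\De)^{s/2}$,
\[
D^s(uv)-uD^sv-vD^su=c\int\frac{(\tau_hu-u)(\tau_hv-v)}{|h|^{n+s}}\,dh,
\qquad 0<s<2.
\]
D'Ancona \cite{DA} used it for a short proof of the Kenig-Ponce-Vega estimate
in a restricted range of indices, and noted that it gives Besov estimates at
once when $p\ge1$. Expanding a truncated symbol in a Fourier series is a
standard device going back to Coifman and Meyer, and \cite{OW2} applies it to
our symbol in the high-high case. Subtracting $fJ^sg$ and $gJ^sf$ to gain
summability, and the final summation in \eqref{eq:geom}, come from
\cite{BL,OW1}. The counterexamples are those of \cite{GO,OW2}. Our contribution
is to apply the Fourier series to all three terms of the Leibniz rule at once.
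This frees the difference identity from the restrictions $s<2$ and $p\ge1$, and
reduces all frequency interactions to Proposition~\ref{prop:key}. The
commutator and biparameter theorems of \cite{OW2} are not treated here.

Section~\ref{sec:prelim} fixes notation. Subsection~\ref{sec:lem} contains two
lemmas, Subsection~\ref{sec:pos} proves \eqref{eq:main}, and
Subsection~\ref{sec:neg} shows that the range of $s$ is optimal.

\section{Preliminary Notations}\label{sec:prelim}

Constants implied by $\lesssim$ may depend on $n$, $s$, the exponents in
\eqref{eq:cond} and fixed auxiliary parameters, but not on the functions being
estimated or on $j,k,m,R,h,x$. We set
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\tau_hf(x)=f(x-h)$. The
\emph{spectrum} of $f$ is the support of $\widehat f$. The \emph{kernel} of a
Fourier multiplier is the inverse Fourier transform of its symbol. The symbols
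of $J^s$ and $D^s$ are $\lan{\xi}^s$ and $|\xi|^s$.

Fix a smooth radial function $0\le\Phi\le1$ which is $1$ for $|\xi|\le1$ and
$0$ for $|\xi|\ge2$, and put $\Psi(\xi)=\Phi(\xi)-\Phi(2\xi)$. Let $S_k$ have
symbol $\Phi(2^{-k}\xi)$. Let $\De_0=S_0$, and for $j\ge1$ let
$\De_j=S_j-S_{j-1}$, which has symbol $\Psi(2^{-j}\xi)$. For $f\in\cs$ we have
$f=\sum_{j\ge0}\De_jf$ with convergence in $\cs$.

We abbreviate
\[
X=L^p_{\lan{x}^a},\quad X_1=L^{p_1}_{\lan{x}^{a_1}},\quad
X_2=L^{p_2}_{\lan{x}^{a_2}},\quad r=\min\{1,p\},\quad
b=\max\Big\{\frac{a_1}{p_1},\frac{a_2}{p_2}\Big\},
\]
and $Y$ stands for either of the normed spaces $X_1$, $X_2$. We have
\begin{equation}\label{eq:facts}
\n{uv}{X}\le\n{u}{X_1}\n{v}{X_2},\quad
\Big\|\sum_\ell u_\ell\Big\|_X^r\le\sum_\ell\n{u_\ell}{X}^r,\quad
\n{\tau_hu}{Y}\le(1+|h|)^b\n{u}{Y}.
\end{equation}
The first is H\"older's inequality with \eqref{eq:cond}, and the last follows
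from $\lan{x+h}\le(1+|h|)\lan{x}$.

\section{The Kato-Ponce Inequality in Weighted Spaces}

\subsection{Lemmas}\label{sec:lem}

Call a family of smooth functions $\theta$ \emph{bounded} if they are supported
in a common ball and each derivative $\partial^\alpha\theta$ is bounded
uniformly over the family. For such a family, integration by parts shows that
the multiplier with symbol $\theta(2^{-j}\xi)$ has a kernel of size
\begin{equation}\label{eq:bump}
O\big(2^{jn}(1+2^j|x|)^{-M}\big)\qquad\text{for every }M.
\end{equation}
If $j\ge0$, this kernel is integrable against $(1+|x|)^b$, uniformly in $j$ and
$\theta$. By Minkowski's inequality and \eqref{eq:facts}, these multipliers are
uniformly bounded on $Y$. This gives the usual Bernstein estimates.

\begin{lem}\label{lem:bern}
Let $\si\in\rr$, $M>0$, $0<\ve\le1$, $j\in\nn$ and $f,u\in\cs$.
\begin{enumerate}
\item[(i)] The kernel of $J^\si\De_j$ is
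$O(2^{j(n+\si)}(1+2^j|x|)^{-M})$, and
$\n{J^\si\De_jf}{Y}\lesssim2^{j\si}\n{f}{Y}$.
\item[(ii)] If $u$ has spectrum in $\{|\xi|\le2^{j+1}\}$, then
$\n{\tau_hu-u}{Y}\lesssim(2^j|h|)^\ve(1+|h|)^b\n{u}{Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The symbol is $2^{j\si}\theta_j(2^{-j}\xi)$, where
$\theta_0=\lan{\xi}^\si\Phi$ and $\theta_j=(4^{-j}+|\xi|^2)^{\si/2}\Psi$ for
$j\ge1$. This family is bounded, since $\Psi$ vanishes near the origin.

(ii) Here $\partial_\ell u=\partial_\ell S_{j+1}u$, and $\partial_\ell S_{j+1}$
has symbol $2^j\theta(2^{-j}\xi)$ with $\theta=i\xi_\ell\Phi(\xi/2)$. Hence
$\n{\nabla u}{Y}\lesssim2^j\n{u}{Y}$. For $2^j|h|\le1$, apply this and
\eqref{eq:facts} to $\tau_hu-u=-\int_0^1h\cdot\tau_{th}\nabla u\,dt$. For
$2^j|h|>1$, use \eqref{eq:facts} and the triangle inequality.
\end{proof}

The second lemma writes $J^s$ as a sum of translations.

\begin{lem}\label{lem:trans}
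Let $s>0$ and $R=2^k$ with $k\in\nn$. There are numbers $c_m=c_m(R)$,
$m\in\zz^n$, with $\sum_mc_m=1$, such that
\begin{equation}\label{eq:trans}
J^sw=\sum_{m\in\zz^n}c_m\,\tau_{m/R}w
\end{equation}
for every $w\in\cs$ with spectrum in $\{|\xi|\le R\}$. For every $N\ge0$ they
satisfy
\begin{equation}\label{eq:cm}
|c_m|\lesssim R^s(1+|m|)^{-\ga}(1+|m|/R)^{-N}
\end{equation}
with $\ga=n+s$. If $s\in2\nn$, then \eqref{eq:cm} holds for every $\ga>0$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $J^sS_k$. The symbol $\lan{\xi}^s\Phi(\xi/R)$ is
smooth and supported inside the cube $(-\pi R,\pi R)^n$. Its Fourier series on
this cube gives
\[
\lan{\xi}^s=\sum_{m\in\zz^n}c_me^{-im\cdot\xi/R}\quad\text{for }|\xi|\le R,
\qquad c_m=R^{-n}K(m/R),
\]
with absolute convergence. This proves \eqref{eq:trans}, and $\xi=0$ gives
$\sum c_m=1$.

Since $S_k=\sum_{j=0}^k\De_j$ and $1+|x|\le1+2^j|x|$, Lemma~\ref{lem:bern}(i)
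with $M=N+n+s+1$ yields
\[
(1+|x|)^N|K(x)|\lesssim\sum_{j=0}^k\frac{2^{j(n+s)}}{(1+2^j|x|)^{n+s+1}}
\lesssim\min\{R^{n+s},|x|^{-n-s}\}.
\]
For the second bound in the minimum, split the sum at $2^j|x|=1$. Taking
$x=m/R$ gives \eqref{eq:cm} with $\ga=n+s$.

If $s\in2\nn$, the symbol is $R^s\theta_R(\xi/R)$, where the functions
$\theta_R=(R^{-2}+|\xi|^2)^{s/2}\Phi$ form a bounded family. Then
\eqref{eq:bump} gives $|c_m|\lesssim R^s(1+|m|)^{-\ga-N}$, which implies
\eqref{eq:cm}.
\end{proof}

\subsection{Proof of the Inequality \eqref{eq:main}}\label{sec:pos}

For $s=0$ this is H\"older's inequality, so let $s>0$. Put $\ga=n+s$ if
$s\notin2\nn$, and $\ga=\frac nr+1$ if $s\in2\nn$. The hypothesis on $s$
ensures that $\ga>\frac nr$. Fix
\[
0<\ve<\min\Big\{1,\ s,\ \ga-\frac nr\Big\},
\]
and define the symmetric bilinear operator
\[
H(f,g)=J^s(fg)-fJ^sg-gJ^sf+fg.
\]

\begin{prop}\label{prop:key}
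For $0\le j\le k$,
\[
\n{H(\De_jf,\De_kg)}{X}\lesssim
2^{j\ve}\n{\De_jf}{X_1}\cdot2^{k(s-\ve)}\n{\De_kg}{X_2}.
\]
\end{prop}

\begin{proof}
Put $u=\De_jf$, $v=\De_kg$ and $R=2^{k+2}$. The spectra of $u$, $v$ and $uv$
lie in $\{|\xi|\le R\}$. Applying \eqref{eq:trans} to all three and using
$\sum c_m=1$, we obtain \eqref{eq:id}:
\[
H(u,v)=\sum_mc_m\,(\tau_{m/R}u-u)(\tau_{m/R}v-v).
\]
Bound the first difference by Lemma~\ref{lem:bern}(ii), and the second by
$2(1+|m|/R)^b\n{v}{X_2}$. By \eqref{eq:facts}, and then \eqref{eq:cm} with
$N=2b$,
\begin{align*}
\n{H(u,v)}{X}^r
&\lesssim\sum_m\Big(|c_m|\,(2^j|m|/R)^\ve\,(1+|m|/R)^{2b}\,
\n{u}{X_1}\n{v}{X_2}\Big)^r\\
&\lesssim\Big(2^{j\ve}R^{s-\ve}\n{u}{X_1}\n{v}{X_2}\Big)^r
\sum_m(1+|m|)^{-(\ga-\ve)r}.
\end{align*}
The last series converges because $(\ga-\ve)r>n$.
\end{proof}

It remains to sum over $j$ and $k$. Lemma~\ref{lem:bern}(i), with $\si=0$ and
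$\si=-s$, gives
\begin{equation}\label{eq:min}
\n{\De_jf}{Y}\lesssim\min\{\n{f}{Y},\ 2^{-js}\n{J^sf}{Y}\}.
\end{equation}
Splitting at the scale where the two bounds agree and summing two geometric
series, we get, for $0<t<1$,
\begin{equation}\label{eq:geom}
\Big(\sum_{j\ge0}\big(2^{jts}\n{\De_jf}{Y}\big)^r\Big)^{1/r}
\lesssim\n{f}{Y}^{1-t}\n{J^sf}{Y}^{t}.
\end{equation}

Write $A=\n{J^sf}{X_1}\n{g}{X_2}$, $B=\n{f}{X_1}\n{J^sg}{X_2}$ and $t=\ve/s$.
The bound in Proposition~\ref{prop:key} is a product of a factor depending on
$j$ and a factor depending on $k$. Applying \eqref{eq:geom} to $f$ with $t$ and
to $g$ with $1-t$, we find
\[
\sum_{0\le j\le k}\n{H(\De_jf,\De_kg)}{X}^r\lesssim(A^tB^{1-t})^r\le(A+B)^r.
\]
Exchanging the roles of $(f,X_1)$ and $(g,X_2)$ bounds the sum over $j>k$ in
the same way. Since $H$ is continuous on $\cs\times\cs$, we have
$|H(f,g)|\le\sum_{j,k}|H(\De_jf,\De_kg)|$ pointwise, and so
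$\n{H(f,g)}{X}\lesssim A+B$.

Finally, $J^s(fg)=H(f,g)+fJ^sg+gJ^sf-fg$. By H\"older's inequality the two
middle terms are bounded in $X$ by $B$ and $A$. Summing \eqref{eq:min} over $j$
gives $\n{f}{X_1}\lesssim\n{J^sf}{X_1}$, so $\n{fg}{X}\lesssim A$ as well. This
proves \eqref{eq:main}.\qed

\begin{rem}
The argument uses only \eqref{eq:facts} and Minkowski's inequality in $X_1$ and
$X_2$. It therefore proves \eqref{eq:main} for all real $a_1,a_2$, with
$b=\max_i|a_i|/p_i$. It also gives the inequality of \cite{OW2} for $J^s$ in
weighted mixed norms $L^{p'}L^p$, on taking $r=\min\{1,p,p'\}$ and letting $n$
be the total dimension.
\end{rem}

\subsection{Proof of the Sharpness in Theorem~\ref{main}}\label{sec:neg}

Assume that \eqref{eq:main} holds for some real $s$. Let $R=2^k$ with $k\ge2$.
The operator $\De_{k-1}+\De_k+\De_{k+1}$ is the identity on functions with
spectrum in $\{R/2\le|\xi|\le2R\}$. If $f$ and $g$ are such functions, then
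Lemma~\ref{lem:bern}(i) and \eqref{eq:main} give
\begin{equation}\label{eq:test}
\n{J^s(fg)}{X}\lesssim R^s\n{f}{X_1}\n{g}{X_2}.
\end{equation}
Define $\varphi\in\cs$ by $\widehat\varphi=\Psi$. It is real valued, and
$\varphi(0)\neq0$.

\medskip
\noindent\textbf{The case $s<0$:}
Take $f=e^{iRx_1}\varphi$ and $g=e^{-iRx_1}\varphi$. The left side of
\eqref{eq:test} is the positive constant $\n{J^s(\varphi^2)}{X}$, while the
right side tends to $0$ as $R\to\infty$. This is a contradiction.

\medskip
\noindent\textbf{The case $0<s\le n(\frac1p-1)$, $s\notin2\nn$:}
Take $f=g=\varphi(R\,\cdot)$. Use $\lan{x}^a\ge1$ on the left of
\eqref{eq:test} and $\lan{x/R}\le\lan{x}$ on the right. After rescaling and
cancelling $R^{s-n/p}$, we obtain
\[
\n{(R^{-2}-\De)^{s/2}(\varphi^2)}{L^p}\lesssim\n{\varphi}{X_1}\n{\varphi}{X_2}.
\]
As $R\to\infty$, the function on the left converges pointwise to
$D^s(\varphi^2)$, by dominated convergence on the Fourier side. Fatou's lemma
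shows that $D^s(\varphi^2)\in L^p$.

We now use the classical formula for the Fourier transform of a power
\cite[Chapter II]{GS}: on $\rr^n\setminus\{0\}$, the kernel $T$ of $D^s$ equals
$c|x|^{-n-s}$, where $c=2^s\pi^{-n/2}\Gamma(\frac{n+s}2)/\Gamma(-\frac s2)$.
Here $c\ne0$ because $s\notin2\nn$. Thus
\[
D^s(\varphi^2)=(\Phi T)*\varphi^2+c\,\big((1-\Phi)|\cdot|^{-n-s}\big)*\varphi^2.
\]
The first term is a Schwartz function, since $\Phi T$ has compact support. The
second convolution has nonnegative factors, and for $|x|\ge3$ it is at least
$(1+|x|)^{-n-s}\int_{|y|\le1}\varphi(y)^2dy$. Hence
$|D^s(\varphi^2)(x)|\gtrsim|x|^{-n-s}$ for large $|x|$. As $(n+s)p\le n$, this
contradicts $D^s(\varphi^2)\in L^p$.

\medskip
These two cases cover every $s$ excluded in Theorem~\ref{main}, and the proof
is complete.\qed

\begin{thebibliography}{99}

\bibitem{BZ} C. Benea and Y. Zhai, \emph{Multi-parameter flag Leibniz rules of
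arbitrary complexity in mixed-norm spaces}, arXiv:2107.01426.

\bibitem{BL} J. Bourgain and D. Li, \emph{On an endpoint Kato-Ponce
inequality}, Differential Integral Equations \textbf{27} (2014), 1037--1072.

\bibitem{CW} M. Christ and M. Weinstein, \emph{Dispersion of small amplitude
solutions of the generalized Korteweg-de Vries equation}, J. Funct. Anal.
\textbf{100} (1991), 87--109.

\bibitem{DA} P. D'Ancona, \emph{A short proof of commutator estimates},
J. Fourier Anal. Appl. \textbf{25} (2019); arXiv:1709.01294.

\bibitem{DG} S. Douglas and L. Grafakos, \emph{Weighted Kato-Ponce inequalities
for multiple factors}, Math. Nachr. \textbf{297} (2024).

\bibitem{GS} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions,
Vol.~1}, Academic Press, 1964.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato-Ponce inequality}, Comm.
Partial Differential Equations \textbf{39} (2014), 1128--1157.

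\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and
Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and
scattering results for the generalized Korteweg-de Vries equation via the
contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and Multilinear Harmonic
Analysis, Vol.~II}, Cambridge University Press, 2013.

\bibitem{NT} V. Naibo and A. Thomson, \emph{Coifman-Meyer multipliers:
Leibniz-type rules and applications to scattering of solutions to PDEs}, Trans.
Amer. Math. Soc. \textbf{372} (2019); arXiv:1904.03089.

\bibitem{OW1} S. Oh and X. Wu, \emph{On $L^1$ endpoint Kato-Ponce inequality},
Math. Res. Lett. \textbf{27} (2020), 1129--1163.

\bibitem{OW2} S. Oh and X. Wu, \emph{The Kato-Ponce inequality with polynomial
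weights}, Math. Z. \textbf{302} (2022); arXiv:2108.10412.

\end{thebibliography}

\end{document}
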